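\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LF}{\mathbf{L}_{\mathrm F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
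\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}

\title[The algebraic degree for arbitrary supports]{The algebraic degree of polynomial optimization with arbitrary supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the critical points of a generic sparse polynomial program with no assumption on its monomial supports. The mixed volume of the Lagrange system exceeds its number of solutions in the torus by an explicit sum of nonnegative terms, indexed by the faces of a cone. This gives a necessary and sufficient condition for the system to be BKK general, a property that Lindberg, Monin and Rose obtained for strongly admissible supports. We also count the critical points outside the torus and find their multiplicities. As applications, we extend the mixed volume formula for Euclidean distance degrees, and we show that deciding BKK generality is coNP-complete.
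\end{abstract}
\maketitle
{\tiny\textbf{Keywords:} sparse polynomial optimization, algebraic degree, mixed volume, BKK bound, ED degree}

{\tiny\textbf{MSC2020:} 90C26, 14M25, 14Q20, 52B20}

\section{Introduction}

Fix nonempty finite sets $\cA_0,\dots,\cA_m\subset\N^n$, with $m\ge0$, and let $\mathbf F=(f_0,\dots,f_m)$ be polynomials with these supports and generic coefficients. The critical points of the program
\begin{equation}\label{POP}\tag{POP}
\min_{y\in\R^n}\ f_0(y)\quad\text{subject to}\quad f_1(y)=\dots=f_m(y)=0
\end{equation}
are found by solving the \emph{Lagrange system}
\[
\LF=\Big(f_1,\dots,f_m,\frac{\partial\Phi}{\partial y_1},\dots,\frac{\partial\Phi}{\partial y_n}\Big),
\qquad \Phi=f_0-\sum_{i=1}^m\lambda_if_i .
\]
We call the number of isolated solutions of $\LF$ in $\C^{n+m}$ the \emph{algebraic degree} of \eqref{POP}. These solutions correspond to the isolated complex critical points at which the constraints have independent gradients. The number of isolated solutions in the torus $(\C^*)^{n+m}$ is at most the mixed volume $\MV(\LF)$ of the Newton polytopes of $\LF$. When equality holds, the system is called \emph{BKK general}. In that case every path of the polyhedral homotopy of \cite{HS95} ends at a critical point in the torus.

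Nie and Ranestad \cite{NR09} computed the algebraic degree for dense polynomials. For the objective $\|y-u\|^2$ one obtains the Euclidean distance (ED) degree \cite{DHOST16}. Breiding, Sottile and Woodcock \cite{BSW22} showed that it equals $\MV(\LF)$ for one sparse constraint with a constant term, and complete intersections are treated in \cite{NP24}. Lindberg, Monin and Rose \cite{LMR23} consider general sparse objectives. Their supports are \emph{admissible}, which means that each $\conv(\cA_i)$ contains the origin and a segment of every coordinate axis. Under a further smoothness condition, called strong admissibility, they express the algebraic degree as a mixed volume and deduce that $\LF$ is BKK general \cite[Theorems A and B]{LMR23}. They expect this to hold more widely. Some hypothesis is needed, however, even for the Euclidean distance.

\begin{example}\label{ex:cone}
Minimize $\|y-u\|^2$ on the quadric cone $y_2(a+by_1)+cy_3^2=0$. For fixed $\lambda$ the equations $\partial\Phi/\partial y_j=0$ are linear in $y$. Substituting their solution into the constraint gives an equation of degree $4$ in $\lambda$, and there are $4$ critical points. For a system with the same monomials and independent coefficients, the same elimination gives degree $5$, and $\MV(\LF)=5$.
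\end{example}

We therefore take up the two questions of \cite{LMR23} in the following form.

\begin{quest}\label{q1}
What is the algebraic degree of \eqref{POP} for arbitrary supports?
\end{quest}

\begin{quest}\label{q2}
For exactly which supports is $\LF$ BKK general, and by how much does the bound fail for the others?
\end{quest}

Each side of the BKK inequality has been computed separately. Esterov expressed the number of critical points of a generic Laurent polynomial in the torus as a sum of face volumes weighted by Euler obstructions, and he noted that this applies to Lagrangians; see \cite[Lemma 2.50]{Est18} and \cite[Theorem 1.8]{Est24}. Selyanin \cite{Sel25} derived from this the known formulas for sparse maximum likelihood, ED and polar degrees. In \cite{Sel26} he expressed a class of mixed volumes that includes $\MV(\LF)$ as another combination of face volumes. Both combinations have coefficients of either sign, so they do not display the difference as a sum of nonnegative terms.

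On the torus, $\LF$ is also a vertically parametrized system. For such systems there are general root counts \cite{FHH+26,Che26}. There are also tests for generic solvability \cite{FHP25,CK26}, which can be applied to the initial systems of $\LF$ one direction at a time. To our knowledge, these works contain neither a characterization of BKK general Lagrange systems in terms of faces nor a count of the solutions outside the torus for arbitrary supports.

\subsection*{Contribution}
We answer both questions for all supports. Theorem~\ref{thm:A} writes the excess of $\MV(\LF)$ over the number of solutions in the torus as a sum over the faces of the cone spanned by the support of $\Phi$. Each term is the number of critical points of a truncated program times a nonnegative difference of two mixed volumes. Theorem~\ref{thm:B} deduces a necessary and sufficient condition for BKK generality. Theorem~\ref{thm:C} determines the solutions on every coordinate subspace, with their multiplicities, and so gives the algebraic degree.

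In Section~\ref{sec:appl} we show that $\LF$ is BKK general whenever $f_0$ contains a pure power of each variable and the constraints are smooth away from the origin. This covers all admissible supports and many without constant terms, and it yields a corresponding formula for ED degrees. We also show that deciding BKK generality is coNP-complete. Thus our criterion cannot be replaced by a polynomial time test unless $\mathrm P=\mathrm{NP}$.

Theorem~\ref{thm:A} is a mixed analogue of the degree count in the factorization of the principal $A$-determinant \cite[Chapter 10]{GKZ94}. The idea of collecting lost solutions along the orbits of faces is used in \cite{Est10,Sel26}. Our main step is to compute the local contribution when the equations have both different Newton polytopes and dependent coefficients. In that situation the solutions at infinity need not be isolated.

\section{Preliminaries and notation}

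\subsection{Sparse polynomials and mixed volumes}
Let $[d]=\{1,\dots,d\}$. For a finite set $B\subset\Z^d$ and $w\in\R^d$, let $B^w$ be the subset of $B$ on which $\langle w,\cdot\rangle$ is minimal. For a Laurent polynomial $g$, the \emph{truncation} $g_B$ is the sum of the terms of $g$ with exponent in $B$. If $g$ has support $B$, we put $\init_w(g)=g_{B^w}$.

A property is \emph{generic} if it holds on a nonempty Zariski open set of coefficients. We sometimes choose groups of coefficients one after another, each group generic for the earlier choices. This gives generic statements because the conditions involved are constructible.

The mixed volume of finite sets in a lattice is that of their convex hulls, normalized so that the segments spanned by a lattice basis have mixed volume $1$. In rank zero it equals $1$. We write $B[r]$ for $r$ copies of $B$. A family $(B_i)$ is \emph{essential} if $\dim\sum_{i\in I}\conv(B_i)\ge|I|$ for every nonempty set $I$ of indices. Equivalently, one can choose two points in each $B_i$ so that the resulting differences are linearly independent. The empty family is essential.

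\begin{theorem}[\cite{Ber75}]\label{thm:bkk}
Generic Laurent polynomials with supports $B_1,\dots,B_l\subset\Z^d$ have linearly independent differentials at every common zero in $(\C^*)^d$. Such a zero exists if and only if $(B_i)$ is essential. If $l=d$, there are $\MV(B_1,\dots,B_d)$ of them.
\end{theorem}

\begin{theorem}[{\cite{Roj94}, \cite[Theorem 3.3]{BS19}}]\label{thm:mono}
Let $P_i\subseteq Q_i\subset\Z^d$, $i\in[d]$, be nonempty finite sets, and put $I_w=\{i:P_i\cap Q_i^w\ne\emptyset\}$. Then $\MV(P_1,\dots,P_d)\le\MV(Q_1,\dots,Q_d)$. The inequality is strict if and only if, for some $w\neq0$, the sets $Q_i^w$ for $i\in I_w$ and $Q_i$ for $i\notin I_w$ form an essential family.
\end{theorem}

Let $B\subset\Z^d\setminus\{0\}$ be finite, let $L_B$ be its linear span, and let $T_B$ be the torus with character lattice $L_B\cap\Z^d$. We denote by $\nu(B)$ the number of critical points on $T_B$ of a generic polynomial with support $B$. In particular, $\nu(\emptyset)=1$. The following facts are standard.

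\begin{lemma}\label{lem:nu}
Let $B\subset\Z^d\setminus\{0\}$ be finite and nonempty.
\begin{enumerate}
\item The number $\nu(B)$ is well defined and finite, and the critical points it counts are nondegenerate.
\item We have $\nu(B)>0$ if and only if some $\gamma\in\C^B$ satisfies
\begin{equation}\label{eq:rank}
\sum_{b\in B}\gamma_b\,b=0,\qquad \rank\sum_{b\in B}\gamma_b\,bb^T=\dim L_B .
\end{equation}
\item If $B$ lies in an affine hyperplane that misses $0$, then $\nu(B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the variety of pairs $(c,x)\in\C^B\times T_B$ with $\sum c_bx^b\,b=0$. The substitution $\gamma_b=c_bx^b$ identifies it with the product of $T_B$ and the space of linear relations of $B$. So it is smooth and irreducible of dimension $|B|$. Its projection to $\C^B$ is a local isomorphism exactly where the Hessian $\sum\gamma_bbb^T$ has rank $\dim L_B$. Generic smoothness now gives (1) and (2). If $\langle w,b\rangle=1$ on $B$, then every such Hessian annihilates $w\notin L_B^\perp$. This gives (3).
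\end{proof}

The condition $\nu(B)>0$ says that $B\cup\{0\}$ is not dual defective \cite{Sel25}. Dual defective sets are classified in \cite{FI21}, but we only use \eqref{eq:rank}.

\subsection{Toric varieties}\label{sec:toric}
We refer to \cite{CLS11} for the following facts. Let $X$ be the toric variety of a smooth fan. A nonempty finite set $B$ of characters is \emph{compatible} with the fan if $w\mapsto\min_{b\in B}\langle w,b\rangle$ is linear on each cone. The monomials $x^b$, $b\in B$, then generate an invertible sheaf $\OO(B)$ of rational functions. On the affine chart of a cone, this sheaf depends only on the restriction of the minimum function to that cone.

Each point of the orbit of a cone $\tau$ is a limit $\lim_{t\to0}t^wx$, with $x$ in the torus and $w$ an integer vector in the relative interior of $\tau$. A polynomial $g$ supported in $B$ is a section of $\OO(B)$. This section vanishes at the limit point if and only if $g_{B^w}(x)=0$.

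If $X$ is complete of dimension $d$, the top Chern number of $\OO(B_1)\oplus\dots\oplus\OO(B_d)$ is $\MV(B_1,\dots,B_d)$. Generic polynomials with supports $B_i$ give a section of this bundle whose zeros are simple and lie in the torus.

\subsection{The index of a section}
Let $s$ be a continuous section of a complex vector bundle of rank $d$ on a complex manifold $X$ of dimension $d$. If $U\subseteq X$ is open and the zeros of $s$ in $U$ form a compact set, the pullback of the Thom class defines an integer $\ind(s,U)$. It is the topological form of the localized top Chern class \cite[Section 14.1]{Ful98}. It is invariant under bundle isomorphisms, vanishes if $s$ has no zeros in $U$, and has the following standard properties.
\begin{enumerate}
\item[(I1)] If $X$ is compact and each zero of $s$ lies in exactly one of finitely many such sets $U_i$, then $\sum_i\ind(s,U_i)$ is the top Chern number.
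\item[(I2)] The index is constant in a continuous family of sections whose zeros stay in a fixed compact subset of $U$.
\item[(I3)] At an isolated zero of a holomorphic section, the index is the multiplicity.
\item[(I4)] On a product, $\ind(s\oplus s',U\times U')=\ind(s,U)\ind(s',U')$.
\end{enumerate}

\subsection{Newton numbers}
Let $R\subset\N^l$ be a finite set of exponents of degree at least two. For large $N$, put $R_N=R\cup\{Ne_1,\dots,Ne_l\}$ and $\Lambda_N=\R^l_{\ge0}\setminus(\conv(R_N)+\R^l_{\ge0})$. Define
\[
\mu_N(R)=\sum_{I\subseteq[l]}(-1)^{l-|I|}\,|I|!\,\Vol_{|I|}(\Lambda_N\cap\R^I),
\qquad \mu(R)=\lim_{N\to\infty}\mu_N(R),
\]
where $\Vol_0=1$. For $l=0$ we put $\mu(R)=1$. Kouchnirenko's theorem \cite[Th\'eor\`eme I]{Kou76} states that a germ with Newton polyhedron $\conv(R_N)+\R^l_{\ge0}$ has Milnor number $\mu_N(R)$, provided that none of its truncations to compact faces has a critical point in the torus. We need the following known consequence; compare \cite{BO16}.

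\begin{lemma}\label{lem:newton}
The limit $\mu(R)\in\N\cup\{\infty\}$ exists. Let $\fm$ be the maximal ideal of $\C\{z_1,\dots,z_l\}$ and let $\fa=(z^b:b\in R)$. If $h$ is generic with support $R$, then every $\varphi\in h+\fm\fa$ has Milnor number $\mu(R)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nu}(3), we may assume that $h_{R'}$ has no critical point in the torus whenever $\emptyset\neq R'\subseteq R$ lies in an affine hyperplane missing $0$. Put $\varphi_N=\varphi+\sum\varepsilon_iz_i^N$ with generic $\varepsilon_i$. Exponents of monomials in $\fm\fa$ lie in $\conv(R_N)+\R^l_{\ge0}$, but on none of its compact faces. So a truncation of $\varphi_N$ to a compact face either is some $h_{R'}$ or contains a term $\varepsilon_iz_i^N$. In the second case, $0$ is a regular value on the torus by Sard's theorem, and Euler's relation excludes nonzero critical values. Hence $\varphi_N$ has Milnor number $\mu_N(R)$.

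The Jacobian ideals of $\varphi$ and $\varphi_N$ agree modulo $\fm^{N-1}$. If the first has finite colength, they are equal for large $N$ by Nakayama's lemma. Otherwise the colength of the second tends to infinity with $N$.
\end{proof}

\section{Statement of the main results}

We state the three main theorems here, and prove Theorems~\ref{thm:A} and~\ref{thm:C} in Section~\ref{sec:proofs}. Put $d=n+m$ and $x=(y,\lambda)$. We delete the constant term of $f_0$, which does not affect $\LF$. Then $\Phi$ is a generic polynomial whose support is the Cayley configuration
\[
A=\big((\cA_0\setminus\{0\})\times\{0\}\big)\cup\bigcup_{i=1}^m\big(\cA_i\times\{e_i\}\big)\subset\N^d .
\]
Up to signs, $\LF$ is the gradient of $\Phi$. The support of $x_j\,\partial\Phi/\partial x_j$ is
\[
A(j)=\{a\in A:a_j\ne0\},
\]
so $\MV(\LF)=\MV(A(1),\dots,A(d))$.

If $A$ does not span $\R^d$, then $\Phi$ is invariant under a subtorus of positive dimension, and no solution in the torus is isolated. The mixed volume is then zero as well (by convention, if an equation vanishes identically), so $\LF$ is trivially BKK general. If $A$ spans $\R^d$, then $\LF$ has $\nu(A)$ solutions in the torus, all simple.

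The next definition and Theorem~\ref{thm:A} apply to any finite spanning set in $\Z^d\setminus\{0\}$.

\begin{definition}\label{def:delta}
A subset $\Gamma\subseteq A$ is a \emph{face} if the cone
\[
\sigma^\circ_\Gamma=\{w\in\R^d:\ \langle w,\cdot\rangle=0\text{ on }\Gamma,\ \ \langle w,\cdot\rangle>0\text{ on }A\setminus\Gamma\}
\]
is nonempty. Thus the faces are the intersections of $A$ with the faces of the cone it spans. For a nonempty proper face $\Gamma$, put
\[
J=\{j\in[d]:\Gamma\cap A(j)\neq\emptyset\},\qquad K=[d]\setminus J,\qquad r=|J|-\dim L_\Gamma .
\]
Let $\pi\colon\Z^d\to\Z^d/(L_\Gamma\cap\Z^d)$ be the projection, whose target has rank $r+|K|$. Put
\[
\Delta=\pi(A\setminus\Gamma),\qquad \Delta_0=\Delta\cup\{0\},\qquad P_j=\pi(A(j))\subseteq\Delta\quad(j\in K).
\]
The \emph{weight} of $\Gamma$ is the nonnegative integer
\[
\delta(\Gamma)=\MV\big(\Delta_0[r],(P_j)_{j\in K}\big)-\MV\big(\Delta[r],(P_j)_{j\in K}\big).
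\]
\end{definition}

Note that $r=0$ if and only if $L_\Gamma$ is a coordinate subspace. For a Cayley configuration, $\Phi_\Gamma$ is again a Lagrangian. It retains the terms of $f_0$ of weight zero and the initial forms of some of the constraints.

\begin{thmx}\label{thm:A}
For every finite set $A\subset\Z^d\setminus\{0\}$ that spans $\R^d$,
\begin{equation}\label{eq:main}
\MV(A(1),\dots,A(d))=\nu(A)+\sum_\Gamma\nu(\Gamma)\,\delta(\Gamma),
\end{equation}
where $\Gamma$ runs over the nonempty proper faces of $A$. If $\nu(\Gamma)\delta(\Gamma)>0$ and $\Phi$ is generic with support $A$, then for some integer vector $w\in\sigma_\Gamma^\circ$ the polynomials $\init_w(\partial\Phi/\partial x_j)$, $j\in[d]$, have a common zero in $(\C^*)^d$.
\end{thmx}

The theorem also applies to each $\Gamma$, written in a basis of $L_\Gamma\cap\Z^d$. So \eqref{eq:main} computes every number $\nu(B)$ from mixed volumes, by induction on the dimension. Since its terms are nonnegative, it also answers Question~\ref{q2}.

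\begin{thmx}\label{thm:B}
Let $\mathbf F$ be generic and suppose that $A$ spans $\R^d$. Then $\LF$ is BKK general if and only if no nonempty proper face $\Gamma$ of $A$ has all three of the following properties.
\begin{enumerate}
\item[(i)] The span $L_\Gamma$ is not a coordinate subspace.
\item[(ii)] Condition \eqref{eq:rank} has a solution for $B=\Gamma$.
\item[(iii)] For some $w\in\sigma^\circ_\Gamma$, the family $(P_j^w)_{j\in K}$ is essential.
\end{enumerate}
\end{thmx}

\begin{proof}
By Theorem~\ref{thm:A} and Lemma~\ref{lem:nu}(2), it suffices to show that $\delta(\Gamma)>0$ if and only if (i) and (iii) hold. If (i) fails, then $r=0$ and $\delta(\Gamma)=0$.

Let $r\ge1$, and apply Theorem~\ref{thm:mono} to the two families that define $\delta(\Gamma)$. Take $0\neq w\in L_\Gamma^\perp$. If $w\notin\sigma^\circ_\Gamma$, then $\Delta$ meets $\Delta_0^w$. All sets in the resulting family lie in parallel hyperplanes, so the family is not essential. If $w\in\sigma^\circ_\Gamma$, the family consists of the sets $P_j^w$ and $r$ copies of the full-dimensional set $\Delta_0$. It is essential exactly when $(P_j^w)_{j\in K}$ is.
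\end{proof}

\begin{example}
In Example~\ref{ex:cone}, the only face with properties (i) and (ii) consists of the exponents of $y_1$, $y_1^2$, $\lambda y_2$ and $\lambda y_1y_2$. It has $\nu(\Gamma)=1$, $K=\{3\}$ and $r=1$. With $\pi(a)=(a_2-a_4,a_3)$ we find
\[
P_3=\{(0,1),(0,2),(-1,2)\},\qquad \Delta=P_3\cup\{(1,0),(2,0)\}.
\]
Hence $\delta(\Gamma)=4-3=1$, and \eqref{eq:main} reads $5=4+1$.
\end{example}

\begin{example}[Plane curves]
Let $n=2$ and $m=1$, and suppose that $\cA_0$ spans $\R^2$. Let $\rho$ be a boundary ray of the cone spanned by $\cA_0$, with inner normal $w$. Faces disjoint from $\cA_0$ fail (ii), and the face $\cA_0\setminus\{0\}$ fails (i). Two further faces belong to each $\rho$. The first, $(\cA_0\setminus\{0\})\cap\rho$, fails (iii), because $\cA_1^w$ is a single point modulo $\R\rho$. The second is its union with $\cA_1^w\times\{1\}$. For this face, $\nu$ is the lattice length of $\conv(\cA_1^w)$, and (i) implies $K=\emptyset$.

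So $\LF$ fails to be BKK general exactly when, for one of the two rays, $\cA_1^w$ has at least two points and $\rho\cup\cA_1^w$ is not contained in a coordinate axis.
\end{example}

We turn to Question~\ref{q1}. As for systems with independent coefficients \cite{HS97}, we decompose $\C^d$ into the orbits $O_S=\{x:x_j\neq0\Leftrightarrow j\in S\}$, where $S\subseteq[d]$.

\begin{definition}
For $S\subseteq[d]$ put $A^S=A\cap\R^S$. Let $\pi_S$ be the projection of $\Z^S$ onto $\Z^S/(L_{A^S}\cap\Z^S)$, and let $q_S$ be the rank of this quotient. For $j\notin S$, put
\[
B_j=\{b\in\N^S:b+e_j\in A\},\qquad\text{and let}\quad D_S=\{j\notin S:B_j\neq\emptyset\}.
\]
We call $S$ \emph{active} if $\nu(A^S)>0$ and $(\pi_SB_j)_{j\in D_S}$ is essential. We call an active set \emph{rigid} if $|D_S|=q_S$.

For rigid $S$, let $R_S$ be the projection of $\{a\in A\setminus A^S:a_j=0\text{ for }j\in D_S\}$ to the coordinates outside $S\cup D_S$. Its points have degree at least two, by the definition of $D_S$. Put
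\[
n_S=\nu(A^S)\cdot\MV\big((\pi_SB_j)_{j\in D_S}\big),\qquad \mu_S=\mu(R_S).
\]
\end{definition}

\begin{thmx}\label{thm:C}
Let $\mathbf F$ be generic with arbitrary supports.
\begin{enumerate}
\item The system $\LF$ has solutions in $O_S$ if and only if $S$ is active. They then form a variety of pure dimension $q_S-|D_S|$.
\item If $S$ is rigid, there are $n_S$ solutions in $O_S$. Each has multiplicity $\mu_S$, where $\mu_S=\infty$ means that it is not isolated in $\C^d$.
\end{enumerate}
Consequently, the algebraic degree of \eqref{POP} is $\sum_Sn_S$, summed over the rigid sets with $\mu_S<\infty$. Counted with multiplicity, it is $\sum_S\mu_Sn_S$. The latter number bounds the number of isolated solutions, with multiplicity, for every choice of coefficients.
\end{thmx}

\section{Smooth constraints, ED degrees and complexity}\label{sec:appl}

This section collects consequences of the main theorems. Let $V\subseteq\C^n$ be the zero set of $f_1,\dots,f_m$. We say that the constraints are \emph{smooth away from the origin} if, for generic coefficients, their Jacobian has rank $m$ at every point of $V\setminus\{0\}$. This holds if no $f_i$ with $i\geq1$ vanishes identically on a coordinate axis, by Theorem~\ref{thm:bkk} applied to each nonzero torus orbit of $\C^n$.

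\begin{cor}\label{cor:smooth}
Suppose that $\cA_0$ contains a positive multiple of each of $e_1,\dots,e_n$, and that the constraints are smooth away from the origin. Then $\LF$ is BKK general.
\end{cor}

\begin{proof}
The set $A$ spans $\R^d$. Suppose that $\nu(\Gamma)\delta(\Gamma)>0$. By Theorem~\ref{thm:A}, there is $w=(w',w'')\in\sigma_\Gamma^\circ$ such that the initial forms of $\LF$ have a common zero $(y,\lambda)$ in the torus.

The hypothesis on $\cA_0$ gives $w'\ge0$, so $y^*=\lim_{t\to0}t^{w'}y$ exists. The points of $A$ outside $\cA_0$ have degree one in $\lambda$, so $\Gamma$ meets $\cA_0\setminus\{0\}$ by Lemma~\ref{lem:nu}(3). Hence $w'$ has a zero coordinate, and $y^*\ne0$. For $i\ge1$, the value $f_i(y^*)$ is the weight zero part of $f_i$ evaluated at $y$. This part is either zero or $\init_w(f_i)$. Thus $y^*\in V$.

If $w''\ge0$, then $\Gamma=A^S$ for $S=\{j:w_j=0\}$. Its span contains $e_j$ for all $j\in S\cap[n]$, and so also contains $e_{n+i}$ whenever $\lambda_i$ occurs in $\Phi_\Gamma$. Then $L_\Gamma$ is a coordinate subspace, contrary to $\delta(\Gamma)>0$.

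Therefore $\beta=\min_iw_i''$ is negative. All terms of $\partial\Phi/\partial y_j$ have weight at least $\beta$. The part of weight $\beta$ is either zero or the initial form, so it vanishes at $(y,\lambda)$. This says that $\sum_{i:\,w''_i=\beta}\lambda_i\nabla f_i(y^*)=0$, which contradicts smoothness at $y^*$.
\end{proof}

Corollary~\ref{cor:smooth} applies to all admissible supports. It also applies to the last example in \cite[Section 3]{LMR23}, whose constraint has no constant term and whose BKK generality was observed there by computation.

\begin{cor}\label{cor:ED}
Let $f_1,\dots,f_m$ be generic with arbitrary supports, let $V^\circ$ be the closure of $V\cap(\C^*)^n$, and let $f_0=\|y-u\|^2$ with $u$ generic. Then
\[
\operatorname{EDdegree}(V^\circ)=\MV(\LF)-\sum_\Gamma\nu(\Gamma)\delta(\Gamma).
\]
If the constraints are smooth away from the origin, the ED degree equals $\MV(\LF)$.
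\end{cor}

\begin{proof}
As in \cite[Section 4]{LMR23}, we rescale the variables. This turns a generic polynomial $\sum_j(\alpha_jy_j^2+\beta_jy_j)$ into $\|y-u\|^2$ plus a constant, and it keeps $u$ and the constraints generic. So we may treat $f_0$ as generic.

The ED correspondence over each component of $V^\circ$ is irreducible of dimension $n$ \cite[Section 4]{DHOST16}. Hence, for generic $u$, all critical points lie in the dense smooth subset $V\cap(\C^*)^n$. If $[n]\subseteq S\subsetneq[d]$, then $q_S=0$ and $D_S\neq\emptyset$, so $S$ is not active. Thus no multiplier vanishes, and the ED degree is $\nu(A)$. Now apply Theorem~\ref{thm:A} and Corollary~\ref{cor:smooth}.
\end{proof}

By Example~\ref{ex:cone}, one ordinary double point away from the origin can already make the ED degree smaller than $\MV(\LF)$.

The formula in \cite[Theorem A]{LMR23} uses the rational polytopes $\partial_jP=(P-e_j)\cap\R^d_{\ge0}$, where $P=\conv(A\cup\{0\})$. Here $\partial_{n+i}P=\conv(\cA_i)$. For completeness, we check that this formula does not need strong admissibility either. The number being counted is classical in this case: it is the global Newton number of $P$ \cite{Kou76}; see also \cite{Sel25}.

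\begin{proposition}
Suppose that $\cA_0$ contains a positive multiple of each $e_j$ and that $0\in\cA_i$ for $i\ge1$. Then $\LF$ has $\MV(\partial_1P,\dots,\partial_dP)$ solutions in $\C^d$, counted with multiplicity.
\end{proposition}

\begin{proof}
Choose $N\geq 1$ so that all $N\partial_jP$ are lattice polytopes. They contain $0$ and lie in the orthant. So there is a smooth complete fan that is compatible with them and has $\R^d_{\ge0}$ as a cone \cite[Theorem 11.1.9]{CLS11}. The polynomials $(\partial\Phi/\partial x_j)^N$ are sections of the corresponding line bundles, which are trivialized by $1$ on the chart $\C^d$.

A point outside this chart is $\lim_{t\to0}t^wx$, where $w$ has a negative coordinate. Then $\min_A\langle w,\cdot\rangle<0$. By Lemma~\ref{lem:nu}(3), some $\partial\init_w(\Phi)/\partial x_j$ is nonzero at $x$. This polynomial is the truncation of $\partial\Phi/\partial x_j$ to the face of $\partial_jP$ on which $w$ is minimal. So all common zeros of the sections lie in $\C^d$. They form a compact, hence finite, variety. Taking $N$-th powers multiplies both the multiplicities and the mixed volume by $N^d$, and the claim follows.
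\end{proof}

\begin{remark}
Solutions outside the torus occur even for strongly admissible supports. For $f_i=a_i+b_iy_1^2+c_iy_2^2$, $i=0,1$, all four critical points lie on the axes. The assertion in \cite[Theorem B]{LMR23} that all critical points lie in the torus should therefore be read with the linear monomials present in $f_0$. In that case $A$ contains every $e_j$, and $[d]$ is the only set that can be active.
\end{remark}

\begin{cor}
Given supports $\cA_0,\dots,\cA_m$ written in binary, it is coNP-complete to decide whether the generic Lagrange system is BKK general.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:B}, failure is certified by a vector $w$, which determines $\Gamma$, a solution $\gamma$ of \eqref{eq:rank}, and two points of each $P_j^w$ with independent differences. Only the signs of $\langle w,a-b\rangle$ for $a,b\in A\cup\{0\}$ matter, so $w$ can be taken of polynomial size. The rank condition is the nonvanishing of a polynomial of degree at most $d$ on the space of relations of $\Gamma$, so the same holds for $\gamma$. Thus the problem is in coNP.

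For hardness we reduce from the NP-complete subset sum problem \cite{Kar72}. Given positive integers $\omega_1,\dots,\omega_n$ with sum $\omega$ and an integer $0<t<\omega$, it asks whether some of them sum to $t$. By appending numbers larger than $2t$, we may assume that $n\ge3$ and $\omega\neq2t$.

Let $H\subset\R^{n+1}$ be the hyperplane $\sum_{i=1}^n\omega_i\xi_i=t\xi_0$. The $2n$ linear forms $\xi_i$ and $\xi_0-\xi_i$, $i\in[n]$, are distinct on $H$, span its dual, and are positive at $(\omega,t,\dots,t)$. Perturbing a large multiple of this point gives, in polynomial time, a basis of $H$ consisting of integer vectors on which all the forms are positive. The values of the forms on this basis define a set $A\subset\Z^n_{>0}$. Take $m=0$ and $\cA_0=A$.

Every nonempty proper face $\Gamma$ has $K=\emptyset$, so it satisfies (i) and (iii). It consists of the forms that vanish at a point $\xi\in H$ with $\xi_0=1$ and $0\le\xi_i\le1$. If some $\xi_i$ is fractional, these forms are independent on $H$, and (ii) fails.

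Otherwise $\xi$ is the indicator vector of a solution $I$ of the subset sum instance. Then $\Gamma$ has a unique relation $\gamma$ up to scaling, with coefficients $\omega_i$ for $i\notin I$ and $-\omega_i$ for $i\in I$. Suppose that $\sum\gamma_b\langle v,b\rangle b=0$ for a vector $v$. By uniqueness, $\langle v,b\rangle$ is a constant $c$ on $\Gamma$. Then $0=\langle v,\sum\gamma_bb\rangle=c(\omega-2t)$, so $v\in L_\Gamma^\perp$. Thus (ii) holds. Hence $\LF$ is BKK general if and only if the instance has no solution.
\end{proof}

\section{The critical point equations at infinity}\label{sec:infinity}

In this section, $A\subset\Z^d\setminus\{0\}$ spans $\R^d$ and $\Phi$ is generic with support $A$. We compactify the torus and locate the zeros of the gradient on the boundary.

\subsection{A product chart for each face}
Choose a smooth complete fan $\Sigma$ that refines the fan cut out by the hyperplanes $(a-b)^\perp$, for distinct $a,b\in A\cup\{0\}$. Let $X$ be its toric variety. Every nonempty subset of $A\cup\{0\}$ is compatible with $\Sigma$.

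Fix a nonempty proper face $\Gamma$, with the notation of Definition~\ref{def:delta}, and put $k=\dim L_\Gamma$. Take a basis of $L_\Gamma\cap\Z^d$, extend it by $r$ vectors to a basis of $\Z^J$, and append the $e_j$ with $j\in K$. We call the corresponding monomial coordinates
\[
u=(u_1,\dots,u_k),\qquad z=\big(z_1,\dots,z_r,(x_j)_{j\in K}\big).
\]
Then $x^a$ is $z^{\pi(a)}$ times a monomial in $u$, and $\Phi_\Gamma$ depends only on $u\in T_\Gamma$.

The cones of $\Sigma$ contained in $L_\Gamma^\perp$ form a smooth complete fan in that space. Let $\overline Y$ be its toric variety, with torus coordinates $z$. Let $Y\subseteq\overline Y$ be the open subvariety given by the cones in the closure of $\sigma_\Gamma^\circ$. The same cones define an open subvariety $T_\Gamma\times Y$ of $X$.

Let $E_\Gamma\subset\overline Y$ be the union of the orbits whose cones meet $\sigma^\circ_\Gamma$. The relative interior of such a cone lies in $\sigma^\circ_\Gamma$, so $E_\Gamma\subset Y$. If a cone meets $\sigma_\Gamma^\circ$, so does every larger cone. Hence $E_\Gamma$ is closed in $\overline Y$, and so it is compact. The subsets $T_\Gamma\times E_\Gamma$ of $X$ are disjoint from one another and from the torus, because the cones $\sigma_\Gamma^\circ$ are disjoint and miss $0$.

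\begin{lemma}\label{lem:sheaves}
\leavevmode
\begin{enumerate}
\item The inclusion $\OO(\Delta)\subseteq\OO(\Delta_0)$ is an equality on $\overline Y\setminus E_\Gamma$.
\item On $Y$ we have $\OO(\Delta_0)=\OO_Y$, and the functions $z^b$ with $b\in\Delta$ vanish on $E_\Gamma$.
\item On $T_\Gamma\times Y$, the sheaf $\OO(A(j))$ is the structure sheaf if $j\in J$, and the pullback of $\OO(P_j)$ if $j\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in L_\Gamma^\perp$, the minimum of $w$ on $\Delta$ is positive if and only if $w\in\sigma_\Gamma^\circ$, and it is nonnegative on the closure of $\sigma_\Gamma^\circ$. This gives (1) and (2). On $T_\Gamma\times Y$, all $x^a$ with $a\in A$ are regular, and the monomials in $u$ are units. Since $A(j)$ meets $\Gamma$ for $j\in J$, we obtain (3).
\end{proof}

\subsection{Zeros on the boundary}
Consider the section
\[
s=\Big(x_1\frac{\partial\Phi}{\partial x_1},\dots,x_d\frac{\partial\Phi}{\partial x_d}\Big)
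\quad\text{of}\quad \OO(A(1))\oplus\dots\oplus\OO(A(d))\quad\text{on }X.
\]

\begin{proposition}\label{prop:zeros}
Every zero of $s$ outside the torus lies in $\{p\}\times E_\Gamma$, for a nonempty proper face $\Gamma$ and a critical point $p\in T_\Gamma$ of $\Phi_\Gamma$.
\end{proposition}

\begin{proof}
Write the zero as $\lim_{t\to0}t^wx$ with $w\ne0$. For each $j$, the polynomial $x_j\,\partial\init_w(\Phi)/\partial x_j$ is either zero or the truncation of $s_j$ to $A(j)^w$. So $x$ is a critical point of $\init_w(\Phi)$. By Lemma~\ref{lem:nu}(3), the minimum of $w$ on $A$ is zero. Therefore $\Gamma=A^w$ is a nonempty face with $w\in\sigma^\circ_\Gamma$. It is proper because $A$ spans $\R^d$. The image $p$ of $x$ in $T_\Gamma$ is a critical point of $\Phi_\Gamma$, and the limit lies in $\{p\}\times E_\Gamma$.
\end{proof}

\section{Counting the critical points}\label{sec:proofs}

To prove Theorem~\ref{thm:A}, we show that $s$ has index $\delta(\Gamma)$ along each set $\{p\}\times E_\Gamma$. The section may vanish on a subset of positive dimension there. However, its derivatives in the $z$ directions have no common zero on $E_\Gamma$ when they are all regarded as sections of $\OO(\Delta)$. This allows us to replace them by polynomials with independent coefficients without changing the index.

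\subsection{Preliminary results}
We keep the notation of Section~\ref{sec:infinity}. Let $\mathcal W$ be the vector space of tuples of $d-k$ Laurent polynomials in $z$, where the first $r$ are supported in $\Delta$ and the others in the sets $P_j$, $j\in K$. Each $H\in\mathcal W$ is a section of all three of the following bundles on $\overline Y$:
\[
\EE=\OO(\Delta)^{\oplus r}\oplus\bigoplus_{j\in K}\OO(P_j),\quad
\EE_0=\OO(\Delta_0)^{\oplus r}\oplus\bigoplus_{j\in K}\OO(P_j),\quad
\FF=\OO(\Delta)^{\oplus(d-k)} .
\]
As sheaves, $\EE\subseteq\EE_0$ and $\EE\subseteq\FF$.

\begin{lemma}\label{lem:index}
Suppose that $H\in\mathcal W$, as a section of $\FF$, has no zero on $E_\Gamma$. Then there are an open set $U$ with $E_\Gamma\subset U\subseteq Y$ and a ball $\mathcal N\subset\mathcal W$ around $H$ with the following property. For every $H'\in\mathcal N$, regarded as a section of $\EE_0$, the zeros of $H'$ in $U$ lie in $E_\Gamma$, and
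\[
\ind(H',U)=\delta(\Gamma).
\]
\end{lemma}

\begin{proof}
Since $E_\Gamma$ is compact, we can choose $U$ and $\mathcal N$ so that no $H'\in\mathcal N$ has a zero in $U$ as a section of $\FF$. Suppose that $H'$ vanishes at a point of $U\setminus E_\Gamma$ as a section of $\EE_0$. By Lemma~\ref{lem:sheaves}(1), it vanishes there as a section of $\EE$, and hence of $\FF$. This is impossible. By (I2), the index is therefore constant on $\mathcal N$.

We evaluate it at a generic $H'\in\mathcal N$. Outside $E_\Gamma$, the zeros of $H'$ in $\EE_0$ are its zeros in $\EE$. These are $\MV(\Delta[r],(P_j)_{j\in K})$ simple points of the torus, and they lie outside $U$. The top Chern number of $\EE_0$ is $\MV(\Delta_0[r],(P_j)_{j\in K})$. By (I1) and (I3), the index is the difference of these two numbers.
\end{proof}

Write $G(u,z)=z\,\partial\Phi/\partial z$ for the tuple of the $d-k$ logarithmic derivatives of $\Phi$ in the $z$ directions. They annihilate $\Phi_\Gamma$, and the one indexed by $j\in K$ is $x_j\,\partial\Phi/\partial x_j$. So $G(u,\cdot)\in\mathcal W$ for every $u\in T_\Gamma$.

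\begin{lemma}\label{lem:generic}
For every critical point $p$ of $\Phi_\Gamma$, the section $G(p,\cdot)$ of $\FF$ has no zero on $E_\Gamma$.
\end{lemma}

\begin{proof}
The finitely many points $p$ depend only on the coefficients of $\Phi_\Gamma$. Given $p$, the polynomial $\Psi(z)=(\Phi-\Phi_\Gamma)(p,z)$ is the image of the remaining coefficients under a surjective linear map to $\C^\Delta$. So $\Psi$ is generic with support $\Delta$.

A point of $E_\Gamma$ is $\lim_{t\to0}t^wz$ with $w\in\sigma_\Gamma^\circ$. The section vanishes there if and only if $z$ is a critical point of $\Psi_{\Delta^w}$. But $w$ is a positive constant on $\Delta^w$, so there is no such critical point by Lemma~\ref{lem:nu}(3).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}
Fix $\Gamma$ and a critical point $p$ of $\Phi_\Gamma$. The vector fields $x_j\partial/\partial x_j$ with $j\in J$ differ from $u_1\partial/\partial u_1,\dots,u_k\partial/\partial u_k$, $z_1\partial/\partial z_1,\dots,z_r\partial/\partial z_r$ by a constant invertible matrix. By Lemma~\ref{lem:sheaves}(2) and (3), this matrix identifies the restriction of $s$ to $T_\Gamma\times Y$ with the section
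\[
\Big(u\frac{\partial\Phi}{\partial u},\ G(u,z)\Big)\quad\text{of}\quad\OO^{\oplus k}\oplus\EE_0 .
\]

By Lemma~\ref{lem:generic}, we may apply Lemma~\ref{lem:index} to $H=G(p,\cdot)$ and obtain $U$ and $\mathcal N$. Choose a ball $\Omega\subset T_\Gamma$ around $p$ that contains no other critical point of $\Phi_\Gamma$, and such that $G(u,\cdot)\in\mathcal N$ for all $u\in\Omega$. For $t\in[0,1]$, consider on $\Omega\times U$ the section
\[
s^{(t)}=\Big(u\frac{\partial\Phi_\Gamma}{\partial u}+t\,u\frac{\partial(\Phi-\Phi_\Gamma)}{\partial u},\ \ G\big(p+t(u-p),\,z\big)\Big).
\]
Then $s^{(1)}=s$. At a zero $(u,z)$ of $s^{(t)}$, the second component forces $z\in E_\Gamma$. The term multiplied by $t$ then vanishes by Lemma~\ref{lem:sheaves}(2), so the first component forces $u=p$. Thus all zeros stay in the compact set $\{p\}\times E_\Gamma$.

The section $s^{(0)}$ is a product, and $p$ is nondegenerate by Lemma~\ref{lem:nu}(1). By (I2), (I3) and (I4),
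\[
\ind(s,\Omega\times U)=\ind\Big(u\frac{\partial\Phi_\Gamma}{\partial u},\Omega\Big)\cdot\ind\big(G(p,\cdot),U\big)=\delta(\Gamma).
\]

The section $s$ has $\nu(A)$ simple zeros in the torus. By Proposition~\ref{prop:zeros}, its other zeros lie in the disjoint sets $\{p\}\times E_\Gamma$, and there are $\nu(\Gamma)$ of these for each $\Gamma$. Now (I1) gives \eqref{eq:main}.

If $\nu(\Gamma)\delta(\Gamma)>0$, then $s$ has nonzero index along some $\{p\}\times E_\Gamma$, so it has a zero there. Writing this zero as $\lim_{t\to0}t^wx$ with $w\in\sigma^\circ_\Gamma$ gives the last assertion. \qed

\subsection{The proof of Theorem~\ref{thm:C}}
Now $A\subset\N^d$ is the Cayley configuration, and it need not span $\R^d$. Fix $S\subseteq[d]$ and write $D=D_S$. Choose monomial coordinates $u=(u',u'')$ on $O_S$, with $u'\in T_{A^S}$ and $u''\in(\C^*)^{q_S}$.

\smallskip
\emph{The solutions in $O_S$.}
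On $O_S$, the equations $\partial\Phi/\partial x_j=0$ with $j\in S$ say that $u'$ is one of the $\nu(A^S)$ critical points $p'$ of $\Phi_{A^S}$. For $j\notin S$, the derivative $\partial\Phi/\partial x_j$ restricts to a polynomial $g_j(u)$ with support $B_j$. It is zero unless $j\in D$.

The coefficients of $\Phi_{A^S}$ and of the various $g_j$ come from disjoint subsets of $A$. So for each $p'$, the polynomials $g_j(p',u'')$ with $j\in D$ are independent and generic, with supports $\pi_SB_j$. Theorem~\ref{thm:bkk} now gives (1) and the number $n_S$ in (2). For rigid $S$, it also shows that the square matrix $M=(\partial g_j/\partial u'')_{j\in D}$ is invertible at each solution.

\smallskip
\emph{The multiplicities.}
Let $S$ be rigid and let $p=(p',p'')\in O_S$ be a solution. Put $v=(x_j)_{j\in D}$, and let $z$ now denote the variables outside $S\cup D$. Write
\[
\Phi=\Phi^0+\kappa(u,z),\qquad \Phi^0=\Phi_{A^S}(u')+\sum_{j\in D}v_j\,\rho_j(u,v,z),
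\]
where $\kappa$ collects the terms that involve $z$ but not $v$. Then $\rho_j(u,0,0)=g_j(u)$, and the exponents of $z$ in $\kappa$ form the set $R_S$. Let $\fa\subseteq\fm\subset\C\{z\}$ be the ideal generated by the monomials $z^b$, $b\in R_S$.

With respect to $(u',u'',v)$, the functions $\Phi$ and $\Phi^0$ have the same Hessian at $p$. It has the form
\[
\begin{pmatrix} Q&0&*\\ 0&0&M^T\\ *&M&*\end{pmatrix},
\]
where $Q$ is the Hessian of $\Phi_{A^S}$ at $p'$. Since $Q$ and $M$ are invertible, so is this matrix. By the implicit function theorem, the equations $\partial_{u,v}\Phi=0$ and $\partial_{u,v}\Phi^0=0$ have unique local solutions $(u,v)=\xi(z)$ and $(u,v)=\xi^0(z)$ through $p$. Eliminating $u$ and $v$ identifies the local algebra of $\LF$ at $p$ with the Milnor algebra of
\[
\varphi(z)=\Phi(\xi(z),z)-\Phi(p).
\]

We compute $\varphi$ modulo $\fm\fa$. Since $M$ is invertible, the equations $\rho_j(p',u'',0,z)=0$, $j\in D$, have a local solution $u''(z)$ with $u''(0)=p''$. The point $(p',u''(z),0)$ solves $\partial_{u,v}\Phi^0=0$, so it equals $\xi^0(z)$. Hence $\Phi^0(\xi^0(z),z)=\Phi(p)$. Next,
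\[
\partial_{u,v}\Phi^0(\xi(z),z)-\partial_{u,v}\Phi^0(\xi^0(z),z)=-\partial_{u,v}\kappa(\xi(z),z).
\]
The right side has entries in $\fa$. The left side is an invertible matrix over $\C\{z\}$ applied to $\xi-\xi^0$. So $\xi\equiv\xi^0$ modulo $\fa$. Taylor expansion at the critical point $\xi^0(z)$ now gives $\Phi^0(\xi(z),z)\equiv\Phi(p)$ modulo $\fa^2$. Also, $\kappa(\xi(z),z)\equiv\kappa(p,z)$ modulo $\fm\fa$. Together, these give
\[
\varphi\in\kappa(p,z)+\fm\fa .
\]
The point $p$ does not depend on the coefficients of $\kappa$, so $\kappa(p,z)$ is generic with support $R_S$. By Lemma~\ref{lem:newton}, the Milnor number of $\varphi$ is $\mu_S$. This proves (2).

\smallskip
\emph{The total count.}
By (1), every isolated solution lies in an orbit $O_S$ with $S$ rigid. This gives both formulas. Finally, take arbitrary coefficients. Under a small perturbation, each isolated solution splits into isolated solutions with the same total multiplicity. Generic coefficients are dense, so the upper bound follows. \qed

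\end{document}
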